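\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Sundaram type bijection for every representation of a reductive group:\\
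finite insertion tables and descents of highest weight words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be any finite-dimensional representation of a connected complex reductive group. We construct an insertion algorithm that maps the highest weight words of $V^{\otimes r}$ bijectively to pairs of a standard Young tableau and a Littlewood-Richardson monomial. It is given by one finite table of rewriting rules, valid for all $r$ and computable from $V$.

The algorithm satisfies a bumping lemma. Outside an explicit strip along the walls of the Weyl chamber, the descents of the tableau are the ordinary descents of the word. This yields a descent function in the sense of Rubey, Sagan and Westbury for every representation. For the adjoint representation of $\GL_n$ we obtain a finite description of an insertion algorithm in the sense of Stembridge, for every $n$.
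\end{abstract}

\section{Introduction}

We construct a Sundaram type bijection, together with a descent set, for every connected complex reductive group $G$ and every finite-dimensional rational representation $V$ of $G$. The problem comes from the decomposition
\[
V^{\otimes r}=\bigoplus_\mu V(\mu)\otimes U(r,\mu),\qquad U(r,\mu)=\bigoplus_{\lambda\vdash r}c_\lambda^\mu\,S(\lambda)
\]
under $G\times\mathfrak S_r$. The dimension of $U(r,\mu)$ is the number of highest weight words of length $r$ and weight $\mu$ in the crystal of $V$. Such a word is a walk in the dominant Weyl chamber. One wants to convert it, letter by letter, into a standard Young tableau of some shape $\lambda$ and an object counted by $c_\lambda^\mu$. One also wants to read the descents of the tableau off the word.

Our main result, Theorem~\ref{thm:main}, has two parts. The first is that a \emph{finite table} suffices. The objects counted by $c_\lambda^\mu$ are monomials in finitely many symbols that avoid finitely many forbidden divisors. To insert a letter we take the first applicable rule of the table. It replaces a divisor of the current monomial and names the row in which the tableau grows. The same rules, read backwards, give the inverse.

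The second part is a \emph{bumping lemma}. Number the letters from high to low weight, and call a weight $\mu$ deep if
\[
\langle\mu,\alpha^\vee\rangle\ \ge\ \sum_{\text{letters }b}\max\bigl(0,\langle\wt b,\alpha^\vee\rangle\bigr)-1
\qquad\text{for all simple roots }\alpha .
\]
If the walk of a word $w$ is deep at times $t$ and $t+1$, then $t$ is a descent of the tableau exactly when $w_t<w_{t+1}$. Thus the Frobenius character of $U(r,\mu)$ is given by the ordinary descent rule, with corrections confined to a strip along the walls. For a random word the expected number of corrections is bounded independently of $r$ (Corollary~\ref{cor:random}).

Earlier bijections concern defining representations of classical groups. Sundaram~\cite{Su} treated the symplectic groups. Rubey, Sagan and Westbury~\cite{RSW} showed that her map preserves descents, and proposed to look for descent functions for arbitrary $G$ and $V$. Jagenteufel found descent-preserving bijections for $\SO(3)$~\cite{J1} and then for $\SO(2k+1)$~\cite{J2}. Watanabe~\cite{Wa} gave another approach to orthogonal branching. The paper~\cite{J1} lists $\SO(2k)$ and $\mathrm G_2$ as open cases. It also recalls a problem of Stembridge, who proved that an insertion algorithm exists for the adjoint representation of $\GL_n$~\cite[Theorem~6.2]{St} but gave no description of one. Our theorem covers all these representations. The mere existence of a bijection follows by counting, so the content of the theorem lies in the two properties above.

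One insertion step is defined as the relative position of two complete flags in a space of highest weight vectors. This is a Jordan-H\"older bijection, as studied by Berenstein and Grigoriev~\cite{BG}. We combine their submultiplicativity principle with Dickson's lemma to obtain the finite table. The bumping lemma follows from a cohomology vanishing theorem for the ideals of certain Schubert varieties.

We do not obtain the tables in closed form. They are produced by a terminating algorithm, and we give no bound on their size (see Section~\ref{sec:outlook}). For $\SO(3)$, our running example, the table has eight rules and gives the descent set of~\cite{J1}.

\section{Background}

\subsection{Schur-Weyl duality}

Let $N=\dim V\ge1$ and $[b]=\{1,\dots,b\}$. Partitions have at most $N$ parts, and $\lambda+\square_i$ is obtained from $\lambda$ by increasing $\lambda_i$ by one. By Schur-Weyl duality, $c_\lambda^\mu$ is the multiplicity of the irreducible $G$-module $V(\mu)$ in the Schur module $\mathbb S_\lambda(V)$.

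An entry $t$ of a standard Young tableau $Q$ is a \emph{descent} if $t+1$ lies in a lower row. With $F_D$ denoting the fundamental quasi-symmetric functions, the Frobenius character is~\cite[Theorem~7.19.7]{EC2}
\begin{equation}\label{eq:frob}
\ch U(r,\mu)=\sum_{\lambda\vdash r}c_\lambda^\mu\sum_{Q\in\SYT(\lambda)}F_{\Des(Q)} .
\end{equation}

\subsection{Highest weight words}

Fix a maximal torus and a Borel subgroup $B$ containing it. Let $\n$ be the Lie algebra of the unipotent radical of $B$. Let $\alpha_j$ be the simple roots and $e_j\in\n$ the Chevalley generators. For a $B$-module $X$, we write $X^\n_\mu$ for the space of vectors of weight $\mu$ that are killed by $\n$.

Let $v_1,\dots,v_N$ be the upper global basis of $V$, taken in each summand of a decomposition into irreducibles. Its indices are the vertices of the crystal of $V$, and we call them \emph{letters}. We use one property of this basis~\cite[Section~5]{Ka}: the kernel of $e_j^{k+1}$ is spanned by the $v_b$ with $\varepsilon_j(b)\le k$.

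Number the letters in any way such that $b<b'$ whenever $\wt b-\wt b'$ is a non-empty sum of positive roots. Then $V_b=\mathrm{span}(v_1,\dots,v_b)$ is $B$-stable.

\begin{definition}
A letter $b$ is \emph{admissible} at a dominant weight $\nu$ if $\varepsilon_j(b)\le\langle\nu,\alpha_j^\vee\rangle$ for all $j$. For a word $w=w_1\dots w_r$ put $\mu^t=\wt w_1+\dots+\wt w_t$. It is a \emph{highest weight word} of weight $\mu^r$ if every $w_t$ is admissible at $\mu^{t-1}$.
\end{definition}

The \emph{last letter} of a non-zero tensor $y=\sum_c f_c\otimes v_c$ is the largest $b$ with $f_b\ne0$.

\begin{lemma}\label{lem:prv}
Let $X$ be a finite-dimensional $G$-module, $f\in X$ a non-zero vector of weight $\nu$, and $b$ a letter. There is $y\in(X\otimes V)^\n_{\nu+\wt b}$ with last letter $b$ and $f_b=f$ if and only if $f\in X^\n_\nu$ and $b$ is admissible at $\nu$.
\end{lemma}

\begin{proof}
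If $y$ exists, reducing it modulo $X\otimes V_{b-1}$ shows that $\n$ kills $f$. In both directions we may therefore project $X$ onto the submodule generated by $f$, and assume $X=V(\nu)$.

By~\cite[Theorem~2.1]{PRV}, taking the coefficient of the highest weight vector $f$ is an isomorphism from $(V(\nu)\otimes V)^\n$ onto
\[
\{v\in V: e_j^{\langle\nu,\alpha_j^\vee\rangle+1}v=0\text{ for all }j\}.
\]
This space is spanned by the $v_c$ with $c$ admissible at $\nu$. The coefficient of the last letter of an $\n$-invariant $y$ is a non-zero multiple of $f$. So the last letter of $y$ is the largest letter occurring in its image, and the claim follows.
\end{proof}

\subsection{Descents}

\begin{definition}
For $0\le b\le N$, a weight $\mu$ is \emph{$b$-deep} if
\[
\langle\mu,\alpha_j^\vee\rangle\ge\sum_{c=1}^b\max\bigl(0,\langle\wt c,\alpha_j^\vee\rangle\bigr)-1\qquad\text{for all }j.
\]
It is \emph{deep} if it is $N$-deep. A deep weight is $b$-deep for every $b$.
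\end{definition}

Our bijection will give the following theorem. Its first assertion says that $\Des$ is a descent function in the sense of~\cite[Section~3]{RSW}.

\begin{theorem}\label{thm:des}
For a highest weight word $w$, let $\Des(w)$ be the descent set of the tableau produced by Algorithm~\ref{alg:ins} with the table of Theorem~\ref{thm:main}. Then
\[
\ch U(r,\mu)=\sum_wF_{\Des(w)},
\]
summed over the highest weight words of length $r$ and weight $\mu$. If $\mu^t$ and $\mu^{t+1}$ are deep, then $t\in\Des(w)$ if and only if $w_t<w_{t+1}$.
\end{theorem}

\subsection{The flag algebra}

Let $(x_{i,c})$ be an $N\times N$ matrix of variables. We identify the span of each row with $V$ by $x_{i,c}\leftrightarrow v_c$, so that $\GL(V)$ acts on the polynomial ring. For $J\subseteq[N]$ let $p_J$ be the minor with rows $1,\dots,|J|$ and columns $J$, where $p_\emptyset=1$. Let $\cO$ be the algebra generated by these minors. We use two classical facts~\cite[Chapters~8 and~9]{Fu}.

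\begin{itemize}
\item[(F1)] $\cO$ consists of all polynomials that are unchanged when a multiple of a row is added to a later row. We have $\cO=\bigoplus_\lambda\cO_\lambda$, summed over partitions, where $\cO_\lambda\cong\mathbb S_\lambda(V)$ is the part of degree $\lambda_i$ in row $i$. It is spanned by the products with $\lambda_k-\lambda_{k+1}$ minors of size $k$ for each $k$.
\item[(F2)] If $|J|\ge|H|$, then $p_Jp_H$ is a linear combination of products $p_{J'}p_{H'}$ with $|J'|=|J|$, $|H'|=|H|$ and $H'\subseteq J$. This is the Pl\"ucker relation that exchanges all of $H$.
\end{itemize}

For $0\le b\le N$ and $i\ge0$, let $I_{b,i}\subseteq\cO$ be the ideal generated by the $p_J$ with $J\subseteq[b]$ and $|J|\ge i$. It is $B$-stable. We have $I_{b,0}=\cO$, and $I_{b,i}=0$ for $i>b$. Put $I_{b,i}(\lambda)=I_{b,i}\cap\cO_\lambda$. For $i\le N$ let $Z_{b,i}$ be the set of matrices whose upper left $i\times b$ block has rank less than $i$.

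\begin{lemma}\label{lem:schubert}
$I_{b,i}$ is the set of all $f\in\cO$ that vanish on $Z_{b,i}$.
\end{lemma}

\begin{proof}
The generators vanish on $Z_{b,i}$. For the converse we may assume $f\in\cO_\lambda$, because $Z_{b,i}$ is stable under scaling rows. The cases $i=0$ and $i>b$ are trivial.

Let $1\le i\le b=N$. If $\lambda_i>0$, then $f\in I_{N,i}$ by (F1). Otherwise $f$ does not involve row $i$ and vanishes when that row is zero, so $f=0$.

Let $1\le i\le b<N$. The variety $Z_{b,i}$ is irreducible. It is stable under lower triangular matrices on the left and upper triangular matrices on the right. Hence its invertible elements form the preimage of a Schubert variety in the flag variety. The ideal of a Schubert variety in $\cO$ is generated by the $p_J$ that vanish on it~\cite{KR,Ra}; see also~\cite[Section~3.5]{BK}. If $J\not\subseteq[b]$ or $|J|<i$, there is a permutation matrix with $p_J\ne0$ in which one of the first $i$ rows has its entry outside the first $b$ columns. This matrix lies in $Z_{b,i}$. So the only minors vanishing on the Schubert variety are the generators of $I_{b,i}$.
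\end{proof}

\subsection{Littlewood-Richardson monomials}

The algebra $R=\cO^\n$ is finitely generated, by the theorem of Had\v ziev and Grosshans~\cite{Gr}. It is the direct sum of the spaces $R_{\lambda,\mu}=(\cO_\lambda)^\n_\mu$, and $\dim R_{\lambda,\mu}=c_\lambda^\mu$.

Fix finitely many non-constant homogeneous generators of $R$. A formal monomial $L$ in the generators has a degree $(\lambda,\mu)$. We call $\lambda=\sh L$ its \emph{shape} and $\mu=\wt L$ its \emph{weight}. Order the monomials, and also their quotients, lexicographically by exponent vectors.

\begin{definition}
A \emph{Littlewood-Richardson monomial}, or LR monomial, is a monomial that is not equal in $R$ to a linear combination of smaller monomials. Let $\LR_\lambda^\mu$ be the set of those of shape $\lambda$ and weight $\mu$.
\end{definition}

These are the standard monomials of Gr\"obner theory. They have long been used to count multiplicities; see for example~\cite{BCM}. The set $\LR_\lambda^\mu$ is a basis of $R_{\lambda,\mu}$, so it has $c_\lambda^\mu$ elements. There is a finite list of \emph{forbidden} monomials such that the LR monomials are the monomials divisible by none of them.

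For $0\ne f\in R_{\lambda,\mu}$, let $\lm f$ be the largest LR monomial in the expansion of $f$. For every monomial $K$,
\begin{equation}\label{eq:lm}
\lm(Kf)\le K\lm f,\quad\text{with equality if $K\lm f$ is an LR monomial.}
\end{equation}

\begin{example}\label{ex:gens}
Let $G=\SO(3)$, and let $V$ be the space of linear forms in a vector $u\in\C^3$. Let $B$ stabilize the line of an isotropic vector $n$. We write the letters, in increasing order, as $+,0,-$. Weights are integers $h$, with $\langle h,\alpha^\vee\rangle=2h$. The letters $0$ and $-$ are admissible exactly when $h>0$, so highest weight words are the vacillating tableaux of~\cite{J1}.

Regard the rows of the matrix as vectors $x_1,x_2,x_3$, and put $z=x_1\times x_2$. The classical generators of $R$~\cite{BM} are as follows.
\[
\begin{array}{l|cccccc}
&\mathsf A&\mathsf B&\mathsf C&\mathsf D&\mathsf E&\mathsf F\\\hline
\text{polynomial}&n\cdot x_1&n\cdot z&x_1\cdot x_1&z\cdot z&n\cdot(x_1\times z)&z\cdot x_3\\
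\text{shape}&(1)&(1,1)&(2)&(2,2)&(2,1)&(1,1,1)\\
\text{weight}&1&1&0&0&1&0
\end{array}
\]
The only relation is $\mathsf E^2+\mathsf A^2\mathsf D+\mathsf B^2\mathsf C=0$. We take $\mathsf E$ as the largest generator, so that $\mathsf E^2$ is the only forbidden monomial.
\end{example}

\section{The Bijection}

\subsection{Formulation of the bijection}

\begin{definition}
A \emph{rule} $(b,K)\to(i,K')$ consists of a letter $b$, a row index $i\in[N]$, and LR monomials $K,K'$ with $\sh K'=\sh K+\square_i$ and $\wt K'=\wt K+\wt b$. An \emph{insertion table} is a finite set of rules with two total orders, called \emph{forward} and \emph{backward}.
\end{definition}

\begin{algorithm}[word to pair]\label{alg:ins}
Start with $Q=\emptyset$ and $L=1$. For $t=1,\dots,r$, take the first rule $(b,K)\to(i,K')$ in the forward order such that $b=w_t$ and $K$ divides $L$. Replace $L$ by $LK'/K$ and append $t$ to row $i$ of $Q$. Return $(Q,L)$.
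\end{algorithm}

\begin{algorithm}[pair to word]\label{alg:del}
For $t=r,\dots,1$, take the first rule $(b,K)\to(i,K')$ in the backward order such that $t$ lies in row $i$ of $Q$ and $K'$ divides $L$. Replace $L$ by $LK/K'$ and put $w_t=b$. Return $w$.
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $G$ and $V$ there is an insertion table with the following properties.
\begin{enumerate}
\item For all $r$ and $\mu$, Algorithms~\ref{alg:ins} and~\ref{alg:del} are well-defined, mutually inverse bijections between the highest weight words of length $r$ and weight $\mu$ and the set
\[
\bigsqcup_{\lambda\vdash r}\SYT(\lambda)\times\LR_\lambda^\mu .
\]
\item Let $w$ be mapped to $(Q,L)$, and suppose that $\mu^t$ and $\mu^{t+1}$ are $(w_{t+1}-1)$-deep. Then $t\in\Des(Q)$ if and only if $w_t<w_{t+1}$.
\item Generators of $R$, the forbidden monomials and the table can be computed from the root datum of $G$ and the highest weights of $V$.
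\end{enumerate}
\end{theorem}

Theorem~\ref{thm:des} follows from parts 1 and 2 and equation~\eqref{eq:frob}. Deleting the last letter of $w$ deletes the largest entry of $Q$, so Algorithm~\ref{alg:ins} is an insertion algorithm in the sense of~\cite[Theorem~6.2]{St}.

\begin{example}\label{ex:table}
For $\SO(3)$ the table, in forward order, is the following. The last column is used in Example~\ref{ex:check}.
\[
\begin{array}{lcl|l}
(+,1)&\to&(1,\mathsf A)&n\cdot u\\\hline
(0,\mathsf A)&\to&(2,\mathsf B)&(n\times u)\cdot x_1\\
(0,\mathsf E)&\to&(1,\mathsf{BC})&(n\times u)\cdot(x_1\times z)\\
(0,\mathsf B)&\to&(1,\mathsf E)&(n\times u)\cdot z\\\hline
(-,\mathsf B)&\to&(3,\mathsf F)&z\cdot u\\
(-,\mathsf E)&\to&(2,\mathsf D)&(x_1\times z)\cdot u\\
(-,\mathsf A^2)&\to&(2,\mathsf E)&\mathsf A\,(x_1\cdot u)-\mathsf C\,(n\cdot u)\\
(-,\mathsf A)&\to&(1,\mathsf C)&x_1\cdot u
\end{array}
\]
Inserting the word $+,+,0,-,0,+,-,0,+$ produces the monomials
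\[
\mathsf A,\ \mathsf A^2,\ \mathsf{AB},\ \mathsf{AF},\ \mathsf{BF},\ \mathsf{ABF},\ \mathsf{AF}^2,\ \mathsf{BF}^2,\ \mathsf{ABF}^2
\]
and the tableau with rows $1\,2\,6\,9$, $\;3\,5\,8$ and $4\,7$. This is also the tableau assigned to this word in~\cite{J1}.
\end{example}

\subsection{Two exact sequences}

For $y=\sum_cf_c\otimes v_c\in\cO\otimes V$ and $i\in[N]$ put
\[
\pi_i(y)=\sum_cf_c\,x_{i,c}.
\]
The maps $\pi_i$ are $\cO$-linear and $\GL(V)$-equivariant. Their common kernel is zero, because $\det(x_{i,c})\ne0$. For $0\le b\le N$ and $1\le i\le N+1$ define the $B$-module
\[
E_{b,i}(\lambda)=\{y\in\cO_\lambda\otimes V_b:\ \pi_1(y)=\dots=\pi_{i-1}(y)=0\}.
\]
For $y\in E_{b,i}(\lambda)$, the polynomial $\pi_i(y)$ is unchanged when a multiple of a row is added to a later row. By (F1) it lies in $\cO_{\lambda+\square_i}$, and it is zero if $\lambda+\square_i$ is not a partition.

The point of the next lemma is that the same ideals occur in both sequences.

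\begin{lemma}\label{lem:seq}
Let $\lambda$ be a partition. There are exact sequences of $B$-modules
\begin{align}
0\to E_{b-1,i}(\lambda)\to E_{b,i}(\lambda)&\xrightarrow{\ y\mapsto f_b\ }I_{b-1,i-1}(\lambda)\otimes\C_{\wt b}\to0,\label{eq:seqA}\\
0\to E_{b,i+1}(\lambda)\to E_{b,i}(\lambda)&\xrightarrow{\ \pi_i\ }I_{b,i}(\lambda+\square_i)\to0.\label{eq:seqB}
\end{align}
In the first we assume $b\ge1$. In the second we assume that $i\le N$ and that $\lambda+\square_i$ is a partition.
\end{lemma}

\begin{proof}
The kernels are clear, so we determine the images. For $J=\{c_1<\dots<c_k\}$ put
\[
y_J=\sum_{m=1}^k(-1)^{k+m}\,p_{J\setminus\{c_m\}}\otimes v_{c_m}.
\]
Laplace expansion gives $\pi_i(y_J)=0$ for $i<k$, and $\pi_k(y_J)=p_J$.

\emph{The first sequence.} Let $p_J$ be a generator of $I_{b-1,i-1}$, and let $g\in\cO$ with $gp_J\in\cO_\lambda$. Then $g\,y_{J\cup\{b\}}$ lies in $E_{b,i}(\lambda)$, and its coefficient of $v_b$ is $gp_J$. So the image contains $I_{b-1,i-1}(\lambda)$.

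Conversely, let $y\in E_{b,i}(\lambda)$ and take a matrix in $Z_{b-1,i-1}$. Truncate its columns to the first $i-1$ rows. The first $b-1$ truncated columns span a proper subspace of $\C^{i-1}$. The equations $\pi_1(y)=\dots=\pi_{i-1}(y)=0$ give a linear relation among the first $b$ truncated columns, with coefficients $f_1,\dots,f_b$. So $f_b$ vanishes at the matrix if column $b$ lies outside that subspace. Such matrices are dense in $Z_{b-1,i-1}$, since column $b$ is unconstrained. By Lemma~\ref{lem:schubert}, $f_b\in I_{b-1,i-1}$.

\emph{The second sequence.} The space $I_{b,i}(\lambda+\square_i)$ is spanned by products of minors with a factor $p_J$, where $J\subseteq[b]$ and $|J|\ge i$. Since $\lambda_i+1>\lambda_{i+1}$, each such product also has a factor of size exactly $i$. By (F2), the space is therefore spanned by elements $gp_H$ with $H\subseteq[b]$ and $|H|=i$. These lie in the image, because $gp_H=\pi_i(gy_H)$.

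Conversely, let $y\in E_{b,i}(\lambda)$, and truncate the rows of a matrix to the first $b$ columns. If row $i$ is a linear combination of the earlier rows, then $\pi_i(y)$ vanishes at the matrix. Such matrices are dense in $Z_{b,i}$: after a generic small element of $\GL_i$ is applied to the first $i$ rows, a given linear relation among them involves row $i$. By Lemma~\ref{lem:schubert}, $\pi_i(y)\in I_{b,i}$.
\end{proof}

\subsection{Construction of the table}\label{sec:table}

Put $W_{\lambda,\mu}=(\cO_\lambda\otimes V)^\n_\mu$. The sum of these spaces is a graded $R$-module. Let $0\ne y\in W_{\lambda,\mu}$ have last letter $b$, and let $i$ be the least index with $\pi_i(y)\ne0$. Both $f_b$ and $\pi_i(y)$ lie in $R$. We define
\[
\inp(y)=(b,\lm f_b),\qquad\out(y)=(i,\lm\pi_i(y)).
\]
The values of these maps on $W_{\lambda,\mu}$ are the \emph{inputs} and the \emph{outputs} of degree $(\lambda,\mu)$.

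\begin{lemma}\label{lem:symbols}
The inputs of degree $(\lambda,\mu)$ are the pairs $(b,L)$ with $L\in\LR_\lambda^{\mu-\wt b}$ and $b$ admissible at $\wt L$. The outputs are the pairs $(i,L')$ such that $\lambda+\square_i$ is a partition and $L'\in\LR^\mu_{\lambda+\square_i}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:prv}. For $b=N$, sequence~\eqref{eq:seqB} gives a surjection of $G$-modules $E_{N,i}(\lambda)\to I_{N,i}(\lambda+\square_i)=\cO_{\lambda+\square_i}$. By complete reducibility it is surjective on $\n$-invariants, which gives the second claim.
\end{proof}

We order the pairs $(b,L)$ by increasing $b$, and then by increasing $L$. We order the pairs $(i,L')$ by \emph{decreasing} $i$, and then by increasing $L'$. These orders make sense for arbitrary monomials.

If $\inp(y)=\inp(y')$, then for a suitable scalar $a$ the element $y-ay'$ is zero or has a smaller input. The same holds for outputs. So each of the two maps defines a complete flag in $W_{\lambda,\mu}$. For an input $\xi$ and an output $\eta$ of degree $(\lambda,\mu)$ put
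\begin{equation}\label{eq:phi}
\Phi(\xi)=\min\{\out(y):\inp(y)=\xi\},\qquad\Psi(\eta)=\min\{\inp(y):\out(y)=\eta\}.
\end{equation}
The next lemma is the Jordan-H\"older correspondence; compare~\cite[Theorem~4.24]{BG}.

\begin{lemma}\label{lem:JH}
$\Phi$ and $\Psi$ are mutually inverse bijections between the inputs and the outputs of each degree.
\end{lemma}

\begin{proof}
Choose $y$ with $\inp(y)=\xi$ and $\out(y)=\Phi(\xi)=\eta$. Then $\Psi(\eta)\le\xi$. Suppose that some $y'$ has $\out(y')=\eta$ and $\inp(y')<\xi$. Then a suitable $y-ay'$ has input $\xi$ and an output smaller than $\eta$, a contradiction. So $\Psi\Phi$ is the identity, and by symmetry so is $\Phi\Psi$.
\end{proof}

Call $(b,L)\to(i,L')$ a \emph{transition} if $\Phi(b,L)=(i,L')$. A transition $(b,K)\to(i,K')$ with the same $b$ and $i$ \emph{divides} it if $K$ divides $L$ and $K'$ divides $L'$. By Dickson's lemma, only finitely many transitions are minimal under divisibility.

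\begin{definition}\label{def:table}
The insertion table of $(G,V)$ consists of the minimal transitions $(b,K)\to(i,K')$. The forward order sorts them by decreasing $i$, and then by increasing $K'/K$. The backward order sorts them by increasing $b$, and then by increasing $K/K'$. Remaining ties are broken arbitrarily.
\end{definition}

\begin{lemma}\label{lem:finite}
With this table, a step of Algorithm~\ref{alg:ins} is defined on every input and computes $\Phi$. A step of Algorithm~\ref{alg:del} is defined on every output and computes $\Psi$.
\end{lemma}

\begin{proof}
Let $y$ be any homogeneous element with $\inp(y)=(b,K)$ and $\out(y)=(i,K')$. Let $L$ be an LR monomial divisible by $K$. By~\eqref{eq:lm}, the element $(L/K)y$ has input $(b,L)$ and output at most $(i,LK'/K)$. Hence
\begin{equation}\label{eq:sub1}
\Phi(b,L)\le(i,LK'/K).
\end{equation}
In the same way, for every LR monomial $L'$ divisible by $K'$,
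\begin{equation}\label{eq:sub2}
\Psi(i,L')\le(b,L'K/K').
\end{equation}

Now let $(b,L)\to(i,L')$ be a transition, and choose a minimal transition $(b,K)\to(i,K')$ dividing it. Inequality~\eqref{eq:sub1} says $L'/K'\le L/K$, and~\eqref{eq:sub2} says $L/K\le L'/K'$. Therefore
\[
L/K=L'/K'.
\]
So some rule of the table applies to $(b,L)$ and produces $\Phi(b,L)$. By~\eqref{eq:sub1}, no applicable rule produces anything smaller. The forward order selects an applicable rule with the smallest result, so the step computes $\Phi$. The same argument with~\eqref{eq:sub2} shows that the backward step computes $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We use induction on $r$. For $r=0$, the only LR monomial of empty shape is $1$.

By induction, a highest weight word of length $r+1$ corresponds to a pair $(Q,L)$ of some shape $\lambda\vdash r$ together with a letter $b$ admissible at $\wt L$. By Lemma~\ref{lem:symbols}, this is a tableau $Q\in\SYT(\lambda)$ together with an input of degree $(\lambda,\mu)$, where $\mu$ is the weight of the word. The map $\Phi$ replaces the input bijectively by an output $(i,L')$ of the same degree. A tableau $Q$ with such an output is the same as a standard Young tableau of shape $\lambda+\square_i$ having $r+1$ in row $i$, together with $L'\in\LR^\mu_{\lambda+\square_i}$. By Lemma~\ref{lem:finite}, the two algorithms perform this replacement and its inverse.
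\end{proof}

To compute the table we need to recognize when a list of rules is complete.

\begin{lemma}\label{lem:cert}
Take an ordered finite list of rules of the form $\inp(y)\to\out(y)$. Suppose that applying the first applicable rule defines a bijection $\Phi'$ from the set of all inputs onto the set of all outputs. Then $\Phi'=\Phi$.
\end{lemma}

\begin{proof}
Both maps preserve the degree, and $\Phi\le\Phi'$ pointwise by~\eqref{eq:sub1}. Two bijections onto a finite totally ordered set that are comparable pointwise are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
All objects are defined over $\mathbb Q$. The algebra $R$ is isomorphic to the algebra of $G$-invariants in $\cO\otimes\bigoplus_\mu V(\mu)^*$, where the second factor carries the Cartan product~\cite{Gr}. So generators of $R$ can be found by the algorithms for invariants of reductive groups~\cite{DK}. A Gr\"obner basis of their relations gives the forbidden monomials.

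In each degree, $\Phi$ is found by Gaussian elimination. For $d=0,1,2,\dots$, list the transitions of degree $(\lambda,\mu)$ with $|\lambda|\le d$, sorted as in the forward order, and test the hypothesis of Lemma~\ref{lem:cert}. By Lemma~\ref{lem:symbols}, the inputs and outputs are defined by Boolean combinations of linear inequalities in the exponents. The rules are translations of exponent vectors. So the hypothesis is a sentence of Presburger arithmetic, and is decidable.

By the proof of Lemma~\ref{lem:finite}, the test succeeds once the list contains all minimal transitions. When it succeeds, Lemma~\ref{lem:cert} shows that every transition is divisible by one in the list. The minimal members of the list then form the table.
\end{proof}

\begin{example}\label{ex:check}
In Example~\ref{ex:table}, the last column gives an element $y$ for each rule $\inp(y)\to\out(y)$. The output is found by substituting $u=x_1,x_2,x_3$ in turn. The coefficient of the letter $-$ is found by substituting $u=n$. If it vanishes, the coefficient of the letter $0$ is found by taking $u\in n^\perp\setminus\C n$, for which $n\times u$ is a non-zero multiple of $n$.

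Some rule applies to every input, and each rule is injective. In the order of the table, the four rules with $i=1$ produce the LR monomials that contain
\[
\mathsf A;\qquad\mathsf{BC}\text{ but neither }\mathsf A\text{ nor }\mathsf E;\qquad\mathsf E\text{ but not }\mathsf A;\qquad\mathsf C\text{ but none of }\mathsf A,\mathsf B,\mathsf E.
\]
These sets partition the LR monomials with $\lambda_1>\lambda_2$. The three rules with $i=2$ produce those that contain
\[
\mathsf B;\qquad\mathsf D\text{ but neither }\mathsf B\text{ nor }\mathsf E;\qquad\mathsf E\text{ but not }\mathsf B.
\]
These partition the LR monomials with $\lambda_2>\lambda_3$. The rule with $i=3$ produces those with $\lambda_3>0$. By Lemma~\ref{lem:cert} the table computes $\Phi$.
\end{example}

\subsection{The bumping lemma}\label{sec:bump}

Taking $\n$-invariants need not preserve the exactness of~\eqref{eq:seqA} and~\eqref{eq:seqB}. We show that it does so in deep weights.

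Call a finite-dimensional $B$-module $X$ \emph{$\mu$-acyclic} if the Lie algebra cohomology $H^q(\n,X)$ has zero $\mu$-weight space for all $q>0$. By the long exact sequence, an extension of two $\mu$-acyclic modules is $\mu$-acyclic. So is the quotient of a $\mu$-acyclic module by a $\mu$-acyclic submodule. Also, $X\otimes\C_\nu$ is $\mu$-acyclic if and only if $X$ is $(\mu-\nu)$-acyclic.

\begin{proposition}\label{prop:acyclic}
If $\mu$ is $b$-deep, then $E_{b,i}(\lambda)$ and $I_{b,i}(\lambda)$ are $\mu$-acyclic for all $i$ and all partitions $\lambda$.
\end{proposition}

\begin{proof}
By Kostant's theorem~\cite{Ko}, the weights of $H^q(\n,V(\nu))$ are $\sigma(\nu+\rho)-\rho$. Here $\sigma$ runs over the Weyl group elements of length $q$, and $\rho$ is the half sum of the positive roots. For $q>0$, such a weight has pairing at most $-2$ with some simple coroot. Hence all $G$-modules are $\mu$-acyclic when $\mu$ is $0$-deep. This settles $I_{b,0}(\lambda)=\cO_\lambda$ for every $b$.

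We use induction on $b$. For $b=0$ all the remaining modules are zero. Let $b\ge1$, and let $\mu$ be $b$-deep. Then both $\mu$ and $\mu-\wt b$ are $(b-1)$-deep. By induction the outer terms of~\eqref{eq:seqA} are $\mu$-acyclic. Hence so is $E_{b,i}(\lambda)$, for all $i$ and $\lambda$.

For $I_{b,i}(\lambda)$ with $i\ge1$ we use descending induction on $i$, starting from $I_{b,N+1}=0$. If $\lambda_i=\lambda_{i+1}$, then no minor of size $i$ occurs in the products spanning $\cO_\lambda$, so $I_{b,i}(\lambda)=I_{b,i+1}(\lambda)$. Otherwise $\lambda=\kappa+\square_i$ for a partition $\kappa$. Then~\eqref{eq:seqB} gives
\[
I_{b,i}(\lambda)\cong E_{b,i}(\kappa)/E_{b,i+1}(\kappa),
\]
which is $\mu$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Suppose that step $t$ puts $t$ into row $i$ and produces the monomial $L_t$, of shape $\lambda=\kappa+\square_i$ and weight $\mu^t$. Put $c=w_{t+1}-1$ and
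\[
\mathcal L=\{\lm f:\ 0\ne f\in I_{c,i}(\lambda)^\n_{\mu^t}\}.
\]
We show that both conditions in the theorem are equivalent to $L_t\in\mathcal L$.

First consider step $t$. The letter $w_t$ is the letter of $\Psi(i,L_t)$, and inputs are ordered by their letters first. By~\eqref{eq:phi}, $w_t\le c$ holds exactly when some $y\in E_{c,i}(\kappa)^\n_{\mu^t}$ has $\pi_i(y)\ne0$ and $\lm\pi_i(y)=L_t$. Since $\mu^t$ is $c$-deep, $E_{c,i+1}(\kappa)$ is $\mu^t$-acyclic. So~\eqref{eq:seqB} gives a surjection
\[
\pi_i:\ E_{c,i}(\kappa)^\n_{\mu^t}\longrightarrow I_{c,i}(\lambda)^\n_{\mu^t}.
\]
Hence $w_t<w_{t+1}$ if and only if $L_t\in\mathcal L$.

Now consider step $t+1$. The row of $t+1$ is the row of $\Phi(c+1,L_t)$, and outputs are ordered by decreasing row index first. By~\eqref{eq:phi}, this index exceeds $i$ exactly when some $y\in E_{c+1,i+1}(\lambda)^\n_{\mu^{t+1}}$ has $f_{c+1}\ne0$ and $\lm f_{c+1}=L_t$. Since $\mu^{t+1}$ is $c$-deep, $E_{c,i+1}(\lambda)$ is $\mu^{t+1}$-acyclic. As $\mu^{t+1}-\wt(c+1)=\mu^t$, sequence~\eqref{eq:seqA} gives a surjection
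\[
E_{c+1,i+1}(\lambda)^\n_{\mu^{t+1}}\longrightarrow I_{c,i}(\lambda)^\n_{\mu^t},\qquad y\mapsto f_{c+1}.
\]
Hence $t\in\Des(Q)$ if and only if $L_t\in\mathcal L$.
\end{proof}

\begin{example}
For $\SO(3)$ every weight $h\ge1$ is deep. If $\mu^t=0$, then $w_{t+1}$ is $+$, which goes to row $1$, so $t$ is not a descent. There remains the case $\mu^t=1$, $\mu^{t+1}=0$, in which $w_{t+1}$ is $-$. Here the table shows that $t$ is a descent exactly when $w_t$ is $0$. So the only exception to the ordinary rule is a factor $+,-$ that starts at weight zero. This is the descent set of~\cite{J1}, which is attributed there to Rubey.
\end{example}

\begin{example}
For the adjoint representation of $\GL_n$, $n\ge2$, the positive pairings of the weights with a simple coroot add up to $2n-2$. So the ordinary descent rule holds at position $t$ whenever all differences of consecutive coordinates of $\mu^t$ and of $\mu^{t+1}$ are at least $2n-3$.
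\end{example}

\subsection{Properties of the bijection}

Give a highest weight word $w$ of length $r$ the probability $\dim V(\mu^r)/N^r$. This is the distribution of the highest weight word in the crystal component of a uniformly random word.

\begin{corollary}\label{cor:random}
The expected size of the symmetric difference of $\Des(w)$ and $\{t:w_t<w_{t+1}\}$ is bounded by a constant that depends only on $G$ and $V$.
\end{corollary}

\begin{proof}
Put $m_t(\mu)=\dim U(t,\mu)$. The continuations of a prefix of weight $\mu$ index the components of $V(\mu)\otimes V^{\otimes(r-t)}$. So $\mu^t=\mu$ has probability $m_t(\mu)\dim V(\mu)/N^t$. Let $P_t$ be the sum of these probabilities over the weights that are not deep. By Theorem~\ref{thm:des} it suffices to show that $\sum_tP_t$ converges.

Replace $G$ by the product of those simple factors of its derived group that act non-trivially on $V$. The components of $V^{\otimes t}$ stay irreducible, and $P_t$ does not change. If there is no such factor, then $P_t=0$. So we may assume that $G$ is semisimple and acts with finite kernel. Let it have rank $k\ge1$, $p$ positive roots, and dimension $d=k+2p$.

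On a maximal compact subgroup, $|\chi_V|/N$ equals $1$ only at the finitely many elements that act as scalars. Near these elements it decreases quadratically, since the trace form of $V$ is definite on the compact Lie algebra. Orthogonality of characters therefore gives
\[
\frac{m_t(\mu)}{N^t}\le\dim V(\mu)\int\Bigl|\frac{\chi_V}{N}\Bigr|^t=\dim V(\mu)\cdot O(t^{-d/2}).
\]
Put $s=t^{1/2+1/(4d)}$. There are $O(s^{k-1})$ dominant weights of norm at most $s$ that are not deep. For each of them, one factor of Weyl's dimension formula is bounded, so $\dim V(\mu)=O(s^{p-1})$. Their contribution to $P_t$ is
\[
O(s^{d-3}t^{-d/2})=O(t^{-5/4}).
\]

For the weights of norm greater than $s$ we use $\dim V(\mu)=O(t^p)$. The number $m_t(\mu)/N^t$ is at most the probability that $t$ independent uniform letters have total weight $\mu$. The weight of a letter has mean zero, so Hoeffding's inequality bounds this contribution by $O(t^pe^{-as^2/t})$ for some $a>0$. Both contributions are summable over $t$.
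\end{proof}

The bijection of~\cite{J1} sends the concatenation of two words of weight zero to the concatenation of their tableaux, formed by shifting the entries of the second and joining the rows. No bijection has this property for general $V$.

\begin{proposition}
Suppose that bijections between the sets in Theorem~\ref{thm:main}, part 1, are given for all $r$ and have this concatenation property. Then $c_\lambda^0\le1$ for all $\lambda$.
\end{proposition}

\begin{proof}
Fix $Q\in\SYT(\lambda)$. It is the tableau of $c_\lambda^0$ words of weight zero. All concatenations of $m$ such words have the same tableau, of shape $m\lambda$. Hence $(c_\lambda^0)^m\le c^0_{m\lambda}\le\dim\mathbb S_{m\lambda}(V)$, and the right side grows polynomially in $m$.
\end{proof}

For the adjoint representation of $\GL_n$ with $n\ge2$ we already have $c^0_{(2)}=2$.

\subsection{Alternative formulation with tableaux}

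The choice of generators of $R$ can be avoided. Order the monomials in the $x_{i,c}$ lexicographically, with $x_{1,1}>x_{1,2}>\dots>x_{2,1}>\cdots$. The leading monomial of a non-zero $f\in\cO_\lambda$ encodes a semistandard tableau $T(f)$ of shape $\lambda$: the exponent of $x_{i,c}$ is the number of entries $c$ in row $i$. Exactly $c_\lambda^\mu$ tableaux arise from $R_{\lambda,\mu}$. Leading terms of highest weight vectors are used in this way in~\cite{HTW,MY}.

Now use $T(f)$ in place of $\lm f$. Lemmas~\ref{lem:symbols} and~\ref{lem:JH} and Section~\ref{sec:bump} use only that $\lm$ defines a complete flag in each $R_{\lambda,\mu}$. So~\eqref{eq:phi} defines an insertion algorithm on these tableaux that is again bijective and satisfies the bumping lemma. Its definition is uniform in $G$ and $V$ and needs only linear algebra. We do not claim a finite table for this version.

\section{Outlook}\label{sec:outlook}

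\subsection{Dependence on the representation}

For fixed $G$ and $V$, Algorithm~\ref{alg:ins} uses a bounded number of comparisons and additions per letter. The dependence on $V$ is a different matter. For the adjoint representation of $\GL_n$ with $n\ge2r$, take partitions $\beta,\gamma\vdash r$ and $\mu=(\beta_1,\beta_2,\dots,0,\dots,-\gamma_2,-\gamma_1)$. Then $c_\lambda^\mu$ is the Kronecker coefficient $g(\lambda,\beta,\gamma)$. It counts the words of weight $\mu$ that have a fixed tableau of shape $\lambda$. So an insertion algorithm running in time polynomial in both $n$ and $r$ would put the Kronecker coefficients in $\#\mathsf P$; compare~\cite[Problem~10]{StP}. Our results do not settle this.

\subsection{Open problems}

\begin{itemize}
\item Bound the number and the degrees of the rules, for instance for the irreducible representations of $\mathrm{SL}_2$.
\item For $\SO(2k)$ and $\mathrm G_2$, compare our descent sets near the walls with those conjectured by Rubey, which are mentioned but not stated in~\cite{J1}.
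\item Decide whether the insertion algorithm on tableaux is always given by a finite table.
\end{itemize}

\end{document}
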